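\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\Hm{{\mathcal H}_{a}(m)}
\def\Cm{{\mathcal C}_{a}(m)}
\def\em{{\mathbf e}_m}

\begin{document}

\title{A Short Proof of a Bound for the\\ Convex Hull of a Modular Hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gcd(a,m)=1$, and let $v_a(m)$ count the vertices of the convex hull of
the solutions to
$$
xy\equiv a \pmod m,\qquad 1\le x,y\le m-1.
$$
Konyagin and Shparlinski proved that $v_a(m)\le m^{1/2+o(1)}$ for all $m$, and
that $v_a(m)\le m^{5/12+o(1)}$ when $m$ is almost squarefree. We give a short
argument, based on one $3\times 3$ determinant, which yields both results and
in fact shows that $v_a(m)\le m^{2/5+o(1)}$ for every modulus.
\end{abstract}

\section{Introduction}

Let $m\ge 2$ and $a$ be coprime integers. The modular hyperbola is the set
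$$
\Hm=\{(x,y)\in\{1,\ldots,m-1\}^2 \ : \ xy\equiv a \pmod m\}.
$$
We write $\Cm$ for its convex hull and $v_a(m)$ for the number of vertices of
$\Cm$. The survey~\cite{Shp} describes this and many related questions.

Khan, Shparlinski and Yankov~\cite{KSY} obtained the bound
$v_1(m)\le m^{3/4+o(1)}$, and Ford, Khan and Shparlinski~\cite{FKS} lowered the
exponent to $7/12$. Konyagin and Shparlinski~\cite[Theorems~1 and~2]{KoSh} then
proved, uniformly in $a$, that
\begin{equation}
\label{eq:1/2}
v_a(m)\le m^{1/2+o(1)}
\end{equation}
and
\begin{equation}
\label{eq:5/12}
v_a(m)\le t\,m^{5/12+o(1)},\qquad t=m/m^*,
\end{equation}
where $m^*$ is the largest squarefree divisor of $m$. We know of no later
improvement or other proof of these bounds.

The bound~\eqref{eq:1/2} follows quickly from the Weil bound for Kloosterman
sums, and the main work in~\cite{KoSh} is the proof of~\eqref{eq:5/12}. There
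an inequality of Petrov gives a run of vertices spanning a small area, and a
lemma of B\'ar\'any and Pach moves this run into a small box. A $5\times5$
determinant then puts the run on a conic. After an appeal to B\'ezout's theorem,
the points on the conic are counted either through Pell equations or as roots of
a quartic modulo $m$. The second case is the source of the factor $t$.

Here we replace all of these steps by one elementary lemma, and obtain a
stronger statement.

\begin{thm}
\label{thm:Main}
As $m\to\infty$, we have
$$
v_a(m)\le m^{2/5+o(1)}
$$
uniformly over all integers $a$ coprime to $m$.
\end{thm}

Since $2/5<5/12$ and $t\ge1$, Theorem~\ref{thm:Main}
contains~\eqref{eq:1/2} and~\eqref{eq:5/12}, as well as the corollaries
of~\cite{KoSh} for squarefree $m$ and for almost all $m$.

The simplification comes from keeping the original coordinates. The congruence
$xy\equiv a \pmod m$ retains its bilinear form under translations, so the
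monomials $x^2$ and $y^2$ are never needed. A short arc of vertices then lies on a
curve $Axy+Bx+Cy=0$, after a translation, and the integer points of this curve
are counted by the divisor function.

Several ideas are borrowed. The reduction to one corner of the square, the
estimate~\eqref{eq:Corner} below, and the plan of making a multiple of $m$
vanish on a short arc are all from~\cite{KoSh}. That plan is a form of the
determinant method of Bombieri and Pila~\cite{BoPi}; see also~\cite{CCGHSZ} for
its use with congruences. Cutting a convex curve according to length and
direction goes back to Jarn\'{\i}k~\cite{Jar}. Cilleruelo and
Garaev~\cite{CiGa}, following an idea of Heath-Brown, lift the congruence in a
small box to a factorable bilinear equation and apply the divisor bound; they
find the equation by the pigeonhole principle. What we add is the combination
of the bilinear determinant with the flatness of the arc, in
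Lemma~\ref{lem:Chain}.

Throughout, the constants implied by $O$ and $\ll$ are absolute, and $o(1)$
refers to $m\to\infty$ and is uniform in all other parameters. We quote only
the Weil bound~\eqref{eq:Weil} and the classical estimates
\begin{equation}
\label{eq:tauphi}
\tau(k)=k^{o(1)}\qquad\text{and}\qquad \varphi(k)=k^{1+o(1)}
\qquad (k\to\infty)
\end{equation}
for the divisor and Euler functions, see~\cite[Chapter~XVIII]{HW}.

\section{Distribution of Points in Boxes}

Put $\em(z)=\exp(2\pi i z/m)$ and
$$
K(r,s)=\sum_{(x,y)\in\Hm}\em(rx+sy).
$$
This is the Kloosterman sum modulo $m$ with parameters $r$ and $as$. The Weil
bound, in the form valid for all moduli~\cite[Corollary~11.12]{IwKo}, states
that
\begin{equation}
\label{eq:Weil}
|K(r,s)|\le \tau(m)\gcd(r,s,m)^{1/2}m^{1/2}.
\end{equation}

Let $N(U,V)$ be the number of points of $\Hm$ in $[1,U]\times[1,V]$. The next
lemma is standard (see~\cite[Section~3.1]{Shp}), and we include the usual proof.

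\begin{lem}
\label{lem:Box}
For integers $1\le U,V<m$, we have
$$
N(U,V)=\frac{\varphi(m)}{m^2}\,UV+O\left(m^{1/2+o(1)}\right).
$$
\end{lem}

\begin{proof}
By orthogonality,
$$
N(U,V)=\frac1{m^2}\sum_{-m/2<r,s\le m/2}K(r,s)
\sum_{u=1}^{U}\em(-ru)\sum_{v=1}^{V}\em(-sv).
$$
The pair $(r,s)=(0,0)$ gives the main term. The two geometric sums have absolute
values at most $m/(|r|+1)$ and $m/(|s|+1)$. If $(r,s)\ne(0,0)$ and
$\gcd(r,s,m)=d$, then $r$ or $s$ is a nonzero multiple of $d$. Hence the sum of
$(|r|+1)^{-1}(|s|+1)^{-1}$ over such pairs is $O(d^{-1}\log^2m)$.
By~\eqref{eq:Weil} and~\eqref{eq:tauphi}, the error term is
$$
\ll \tau(m)\,m^{1/2}\log^2 m\sum_{d\mid m}d^{-1/2}\le m^{1/2+o(1)}.
\qedhere
$$
\end{proof}

\section{Convex Chains}

We call points $P_i=(x_i,y_i)$, $i=0,\ldots,n$, a \textit{convex chain} if
$x_0<\ldots<x_n$ and the numbers
$$
\sigma_i=\frac{y_i-y_{i+1}}{x_{i+1}-x_i},\qquad i=0,\ldots,n-1,
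$$
satisfy $\sigma_0>\ldots>\sigma_{n-1}>0$. In particular, $y_0>\ldots>y_n$.

\begin{lem}
\label{lem:Chain}
Let $T\ge m$. If $P_0,\ldots,P_n\in\Hm$ form a convex chain and $x_iy_i\le T$
for every $i$, then
$$
n\le T^{2/5}m^{-1/5+o(1)}.
$$
\end{lem}

\begin{proof}
Put $\delta=\frac12(m/T^2)^{1/5}$, so that $\delta\le 1/2$ and
$6\delta^5T^2<m$. Since $1/m\le\sigma_i\le m$, the increasing sequence
$$
\frac{x_i}{y_i\sigma_i},\qquad i=0,\ldots,n-1,
$$
lies in $[m^{-2},m^2]$. This range is covered by $O(\delta^{-1}\log m)$
intervals of the form $[W,(1+\delta)W]$. So it suffices to show that each
interval contains at most $m^{o(1)}$ terms of the sequence.

The terms in one interval are consecutive. Renumber the corresponding points as
$P_0,\ldots,P_k$; we may assume that $k\ge2$. For $1\le i\le k$ we have
$$
\frac{x_i}{x_0}\cdot\frac{y_0}{y_i}\cdot\frac{\sigma_0}{\sigma_i}\le1+\delta.
$$
All three factors exceed $1$, so each is at most $1+\delta$. Put
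$\xi_i=x_i-x_0$ and $\eta_i=y_0-y_i$. The ratio $\eta_i/\xi_i$ is a weighted
mean of $\sigma_0,\ldots,\sigma_{i-1}$, and so lies between $\sigma_i$ and
$\sigma_0$. Therefore
\begin{equation}
\label{eq:Flat}
\begin{gathered}
0<\xi_i\le\delta x_0,\qquad 0<\eta_i\le\delta y_0,\\
0\le\sigma_0\xi_i-\eta_i\le(\sigma_0-\sigma_i)\xi_i
\le\delta\sigma_i\xi_i\le\delta\eta_i\le\delta^2y_0.
\end{gathered}
\end{equation}

Now consider the integer
$$
D_i=\det\begin{pmatrix}
\xi_1&\eta_1&\xi_1\eta_1\\
\xi_2&\eta_2&\xi_2\eta_2\\
\xi_i&\eta_i&\xi_i\eta_i
\end{pmatrix}.
$$
The congruence $x_jy_j\equiv x_0y_0 \pmod m$ says that
$$
\xi_j\eta_j\equiv y_0\xi_j-x_0\eta_j \pmod m.
$$
Thus, modulo $m$, the last column is an integer combination of the other two,
and $m\mid D_i$. On the other hand, subtracting $\sigma_0$ times the first
column from the second and using~\eqref{eq:Flat}, we get
$$
|D_i|\le 6\cdot\delta x_0\cdot\delta^2y_0\cdot\delta^2x_0y_0
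\le6\delta^5T^2<m.
$$
Hence $D_i=0$.

Expansion along the last row gives $A\xi_i\eta_i+B\xi_i+C\eta_i=0$, where
$$
A=\xi_1\eta_2-\xi_2\eta_1,\qquad
B=\eta_1\eta_2(\xi_2-\xi_1),\qquad
C=\xi_1\xi_2(\eta_1-\eta_2).
$$
It follows that
$$
(A\xi_i+C)(A\eta_i+B)=BC,\qquad i=1,\ldots,k.
$$
Here $0<|BC|<m^6$, and $A\ne0$ because $P_0,P_1,P_2$ are not collinear. The $k$
integers $A\xi_i+C$ are therefore distinct divisors of $BC$.
By~\eqref{eq:tauphi}, we conclude that $k\le2\tau(|BC|)\le m^{o(1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

We may assume that $v_a(m)\ge3$. As $\gcd(a,m)=1$, each coordinate of a point
of $\Hm$ determines the other. So $\Cm$ has a unique leftmost, lowest,
rightmost and highest vertex. These cut the boundary into four arcs, some of
which may be single points. The reflections $x\mapsto m-x$ and $y\mapsto m-y$
map $\Hm$ onto ${\mathcal H}_{-a}(m)$, and using them we can move any of the
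four arcs to the lower left position. Since we seek a bound uniform in $a$, it
is enough to bound the number $n$ of edges on the arc from the leftmost vertex
to the lowest one. We may assume that $n\ge1$.

The vertices $P_i=(x_i,y_i)$, $i=0,\ldots,n$, of this arc form a convex chain.
Each $P_i$ is an endpoint of an edge of negative slope, and $\Hm$ lies on or
above the line through that edge. Every point of $[1,x_i]\times[1,y_i]$ other
than $P_i$ lies strictly below this line. Hence $N(x_i,y_i)=1$, and
Lemma~\ref{lem:Box} with~\eqref{eq:tauphi} gives
\begin{equation}
\label{eq:Corner}
x_iy_i\le m^{3/2+o(1)}.
\end{equation}
Lemma~\ref{lem:Chain} with $T=m^{3/2+o(1)}$ now yields
$n\le m^{3/5-1/5+o(1)}=m^{2/5+o(1)}$, as required. \qed

\section{Comments}

The Weil bound is the only deep input above, and it is also used in the proof
of~\eqref{eq:1/2} in~\cite{KoSh}. With Lemma~\ref{lem:Chain}, the
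bound~\eqref{eq:1/2} no longer needs it. It is enough to have Kloosterman's
elementary estimate~\cite{Klo}, in the form
\begin{equation}
\label{eq:Kloost}
|K(r,s)|\le d^{1/4}m^{3/4+o(1)},\qquad d=\gcd(r,s,m).
\end{equation}
Indeed, using~\eqref{eq:Kloost} in place of~\eqref{eq:Weil} makes the error term
in Lemma~\ref{lem:Box} $O(m^{3/4+o(1)})$. We can then take $T=m^{7/4+o(1)}$ in
Lemma~\ref{lem:Chain}, and $T^{2/5}m^{-1/5}=m^{1/2+o(1)}$.

For completeness we recall the fourth moment proof of~\eqref{eq:Kloost}. The sum
of $|K(r,s)|^4$ over all $r,s$ modulo $m$ equals $m^2J$, where $J$ counts the
quadruples of points of $\Hm$ with
$$
x_1+x_2\equiv x_3+x_4,\qquad y_1+y_2\equiv y_3+y_4\pmod m.
$$
Multiplying the second congruence by $x_1x_2x_3x_4$ and eliminating $x_4$ gives
$$
(x_1+x_2)(x_1-x_3)(x_2-x_3)\equiv0\pmod m.
$$
The residues $z_1,z_2,z_3$ of these three factors determine $2x_1$ modulo $m$,
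so they come from at most two quadruples. Moreover $m=d_1d_2d_3$ for some
$d_j\mid z_j$, and each such factorisation of $m$ accounts for $m^2$ triples of
residues. Hence $J\le2\tau(m)^2m^2$. Finally, $K(r,s)=K(\lambda r,\lambda^{-1}s)$
for every unit $\lambda$ modulo $m$, and two units give the same pair only if
they agree modulo $m/d$. So the value $K(r,s)$ occurs at least $\varphi(m)/d$
times in the fourth moment. Thus $|K(r,s)|^4\le 2d\,\tau(m)^2m^4/\varphi(m)$,
which implies~\eqref{eq:Kloost}.

\end{document}
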